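\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\newtheorem*{theono}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Balanced model metric: asymptotics]{Asymptotics of the logarithmic
balanced model metric by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Sun proved that the entire function $f_\beta$ describing the logarithmic
balanced model metric satisfies $\log f_\beta(x)=x+(\omega(\beta)+o(1))\log x$
for some number $\omega(\beta)$. We give a short proof, based on an exact mean
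value identity for $xf_\beta'/f_\beta$. The proof also shows that
$\omega(\beta)=\beta$, and it confirms the conjecture that
$f_\beta(x)\sim C_\beta x^\beta e^x$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The logarithmic balanced model metric was introduced by J.~Sun and S.~Sun in
\cite{I}, where its geometric background can be found.

Let $\mathcal H$ be a separable Hilbert space, and for
$[v]\in\mathbb P(\mathcal H)$ let $\iota([v])$ be the orthogonal projection onto
the line $\C v$. In the convention of \cite{I}, a holomorphic embedding
$F:\C\to\mathbb P(\mathcal H)$ is $(\beta,1)$-balanced if
$$\int_\C\iota(F(z))\,d\mu+\beta\,\iota(F(0))=\mathrm{Id},$$
where $d\mu$ is the area measure divided by $\pi$. For
$F(z)=[a_0:a_1z:a_2z^2:\cdots]$, put $c_i=|a_i|^2>0$ and
$f(x)=\sum_{i\geq0}c_ix^i$. The condition then says that the entire function $f$
satisfies
\begin{equation}\label{e-1}
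  \int_0^\infty\frac{f(sx)}{f(x)}\,dx=\frac1{1-s}-\beta,\qquad 0\leq s<1.
\end{equation}
From now on, a \emph{solution} means an entire function with positive Taylor
coefficients that satisfies \eqref{e-1} and is normalized by $f(0)=1$.

\begin{theono}[\cite{I,II}]
  For each $\beta\in[0,1)$ there is exactly one solution $f_\beta$.
\end{theono}

The case $\beta=0$ is an old question of R\'enyi and Vincze. After work of
Hall--Williamson \cite{HW} and Hayman--Vincze \cite{HV}, it was settled by
Miles--Williamson \cite{MW}, who showed that the only solution is $e^x$. For
$\beta\in(0,1)$ no formula is known, and the following was proposed in \cite{II}.

\begin{conj}\label{conj}
  There is a constant $C_\beta>0$ such that $f_\beta(x)\sim C_\beta x^\beta e^x$
  as $x\to+\infty$.
\end{conj}

The main theorem of \cite{III} states that the limit
$$\omega(\beta)=\lim_{x\to\infty}\frac{\log f_\beta(x)-x}{\log x}$$
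exists for every $\beta\in[0,1)$. That paper also shows that $\omega$ is monotone
and at most $1$, and that $f_\beta(x)x^{-\omega(\beta)}e^{-x}$ converges. It leaves
open the value of $\omega(\beta)$, and even its continuity. We prove the existence
of the limit in the following stronger form.

\begin{theorem}\label{thm-main}
  For every $\beta\in[0,1)$ we have
  $$\log f_\beta(x)=x+\beta\log x+O(1)\qquad\text{as }x\to+\infty.$$
  In particular, $\omega(\beta)$ exists and equals $\beta$.
\end{theorem}

One more paragraph of argument turns the bounded error into a convergent one.

\begin{theorem}\label{thm-second}
  Conjecture \ref{conj} holds for every $\beta\in[0,1)$.
\end{theorem}

We do not obtain a closed formula for $C_\beta$.

\

Let us describe the proof. The route taken in \cite{III} is to estimate the
second derivative of $\log f$ in the variable $\log x$, with error
$O(x^{-1/2}(\log x)^{13})$. This needs the comparison theory for convex functions
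from \cite{II}, Poisson summation, and three rounds of improvement. We only
estimate the first derivative $u=xf'/f$, and we do so in three steps.

The first step is the rough estimate $u\sim x$. It is known: the inequality behind
it is due to Hall--Williamson \cite{HW}, and it is combined with Karamata's
Tauberian argument in \cite[section 3]{I} and \cite[proposition 2.1]{II}. We
include the short proof.

The second step is the main one. An integration by parts shows that, for every
constant $\kappa$, the function $u-\kappa x$ equals a weighted average of its own
values and of the numbers $0$ and $1$. By the first step this function has a
maximum when $\kappa>1$ and a minimum when $\kappa<1$. Evaluating the average at
these extremal points gives $0\leq u-x\leq1$. A maximum principle also appears in
\cite{III}, where it compares the coefficients of two solutions once the fine
asymptotics are known. Here it is applied to a single solution, and it replaces
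those asymptotics.

In the third step, the bound on $u-x$ allows us to linearize \eqref{e-1} with a
summable error, and the exponent $\beta$ can be read off.

The only result quoted in the proof of theorem \ref{thm-main} is Karamata's
theorem. Nothing proved in \cite{I,II,III} is assumed, as the argument applies to
any solution. Our account of \cite{HW,HV,MW} relies on the descriptions in
\cite{I,II}.

\

Section \ref{sec-setup} fixes the notation and contains the first step. Section
\ref{sec-gap} contains the maximum principle. In section \ref{sec-final} we prove
theorem \ref{thm-main} and then theorem \ref{thm-second}.

\section{Setting-up}\label{sec-setup}

\subsection*{Notations}
Fix $\beta\in[0,1)$ and a solution $f(x)=\sum_{i\geq 0} c_ix^i$. For $x\geq0$ we
write
\begin{itemize}
  \item $u(x)=xf'(x)/f(x)$;
  \item $p_i(x)=c_ix^i/f(x)$ for $i\geq0$;
  \item $g(x)=\log f(x)-x$, so that $xg'(x)=u(x)-x$.
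\end{itemize}

\subsection{preparation}
Directly from the definitions,
\begin{equation}\label{e-basic}
  \sum_{i\geq0}p_i=1,\qquad \sum_{i\geq0}i\,p_i=u,\qquad xp_i'=(i-u)p_i.
\end{equation}
Hence $xu'=\sum_i(i-u)^2p_i>0$ for $x>0$, so $u$ is strictly increasing, with
$u(0)=0$. By monotone convergence, the left side of \eqref{e-1} equals
$\sum_is^i\int_0^\infty p_i\,dx$. Comparing coefficients, we get
\begin{equation}\label{e-mass}
  \int_0^\infty p_0\,dx=1-\beta,\qquad \int_0^\infty p_i\,dx=1\quad(i\geq1).
\end{equation}

We will use the simplest case of Karamata's Tauberian theorem.

\begin{theorem}[{\cite[XIII.5, theorem 2]{Feller}}]\label{thm-karamata}
  Let $U$ be continuous and nondecreasing on $[0,\infty)$, with $U(0)=0$. Suppose
  that $\int_0^\infty e^{-\epsilon y}\,dU(y)$ is finite for all $\epsilon>0$ and is
  asymptotic to $1/\epsilon$ as $\epsilon\to0^+$. Then $U(y)/y\to1$ as
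  $y\to\infty$.
\end{theorem}

\begin{lem}\label{lem-rough}
  We have $u(x)/x\to1$ as $x\to\infty$.
\end{lem}
\begin{proof}
  Let $\epsilon>0$ and $s=e^{-\epsilon}$. Since
  $\log f(x)-\log f(sx)=\int_{sx}^xu(y)\,\frac{dy}y$ and $u$ is increasing,
  $$e^{-\epsilon u(x)}\leq\frac{f(sx)}{f(x)}\leq e^{-\epsilon u(sx)}.$$
  Put $L(\epsilon)=\int_0^\infty e^{-\epsilon u(x)}dx$. Integrating in $x$ and
  using \eqref{e-1}, we get
  $$L(\epsilon)\leq\frac1{1-e^{-\epsilon}}-\beta\leq e^{\epsilon}L(\epsilon).$$
  So $L(\epsilon)$ is finite, which forces $u$ to be unbounded, and
  $\epsilon L(\epsilon)\to1$ as $\epsilon\to0^+$. Let $U$ be the inverse function
  of $u$. Then $L(\epsilon)=\int_0^\infty e^{-\epsilon y}\,dU(y)$, and theorem
  \ref{thm-karamata} gives $U(y)/y\to1$. Now take $y=u(x)$.
\end{proof}

\section{Narrowing by a maximum principle}\label{sec-gap}

\begin{lem}\label{lem-mean}
  Let $\kappa\in\R$ and $w(x)=u(x)-\kappa x$. Then for all $x\geq0$,
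  \begin{equation}\label{e-mean}
    w(x)=\beta p_1(x)+\sum_{i\geq1}p_i(x)\int_0^\infty w(y)\,p_{i-1}(y)\,dy.
  \end{equation}
\end{lem}
\begin{proof}
  Let $i\geq1$. By \eqref{e-basic}, $(yp_{i-1})'=(i-u)p_{i-1}$. The function
  $yp_{i-1}(y)$ vanishes at $0$, and it tends to $0$ at infinity because
  $f(y)\geq c_{i+1}y^{i+1}$. Therefore, by \eqref{e-mass},
  $$\int_0^\infty u\,p_{i-1}\,dy=i\int_0^\infty p_{i-1}\,dy=i-\beta\delta_{1i}.$$
  Since $yp_{i-1}=\frac{c_{i-1}}{c_i}p_i$, formula \eqref{e-mass} also gives
  $$\int_0^\infty y\,p_{i-1}\,dy=\frac{c_{i-1}}{c_i}.$$
  So the right side of \eqref{e-mean} equals
  $$\sum_{i\geq1}i\,p_i(x)-\kappa\sum_{i\geq1}\frac{c_{i-1}}{c_i}\,p_i(x)
    =u(x)-\kappa x\sum_{i\geq1}p_{i-1}(x)=w(x).\qedhere$$
\end{proof}

\begin{prop}\label{prop-gap}
  For all $x\geq0$ we have $0\leq u(x)-x\leq1$.
\end{prop}
\begin{proof}
  The weights with which $w$ is averaged in \eqref{e-mean} are nonnegative. By
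  \eqref{e-basic} and \eqref{e-mass}, their total is
  $$\sum_{i\geq1}p_i(x)\int_0^\infty p_{i-1}\,dy=1-p_0(x)-\beta p_1(x).$$

  Let $\kappa>1$. By lemma \ref{lem-rough}, $w(x)\to-\infty$ as $x\to\infty$, so
  $w$ attains its maximum $M$ on $[0,\infty)$ at some point $x_0$. Formula
  \eqref{e-mean} at $x_0$ gives
  $$M\leq\beta p_1(x_0)+M\bigl(1-p_0(x_0)-\beta p_1(x_0)\bigr).$$
  Since $p_0>0$, this means that
  \begin{equation}\label{e-max}
    M\leq\frac{\beta p_1(x_0)}{p_0(x_0)+\beta p_1(x_0)}<1.
  \end{equation}
  Thus $u(x)-\kappa x<1$ for all $x$. Letting $\kappa\to1^+$ gives the upper
  bound.

  Let $\kappa<1$. Now $w(x)\to+\infty$, so $w$ attains its minimum $m$ at some
  point $x_1$. The same computation, with the inequalities reversed, gives
  $$m\geq\frac{\beta p_1(x_1)}{p_0(x_1)+\beta p_1(x_1)}\geq0.$$
  Thus $u(x)-\kappa x\geq0$ for all $x$. Letting $\kappa\to1^-$ gives the lower
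  bound.
\end{proof}

\begin{rem}
  When $\beta=0$, formula \eqref{e-max} reads $M\leq0$. Then $u(x)=x$ and
  $f(x)=e^x$, which recovers the theorem of Miles--Williamson.
\end{rem}

\section{The final asymptotics}\label{sec-final}

\subsection{the exponent}
Proposition \ref{prop-gap} says that $0\leq xg'(x)\leq1$. So
\begin{equation}\label{e-lip}
  0\leq g(y)-g(x)\leq\log\frac yx\qquad\text{for }0<x\leq y.
\end{equation}
For $T>0$ we define
$$G(T)=\int_0^\infty e^{-\xi}g(T\xi)\,d\xi.$$
By \eqref{e-lip}, the integral converges absolutely, $G$ is nondecreasing, and
\begin{equation}\label{e-close}
  |G(T)-g(T)|\leq\int_0^\infty e^{-\xi}|\log\xi|\,d\xi<\infty.
\end{equation}

\begin{lem}\label{lem-G}
  The limit $A=\lim_{T\to\infty}\bigl(G(T)-\beta\log T\bigr)$ exists and is
  finite.
\end{lem}
\begin{proof}
  Let $T>1$, and put $s=1-\frac1T$, $\epsilon=\log\frac1s=\log\frac T{T-1}$ and
  $D(x)=g(x)-g(sx)$. Then $f(sx)/f(x)=e^{-x/T}e^{-D(x)}$. Subtracting \eqref{e-1}
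  from $\int_0^\infty e^{-x/T}dx=T$, we get
  $$\int_0^\infty e^{-x/T}\bigl(1-e^{-D(x)}\bigr)\,dx=\beta.$$
  By \eqref{e-lip}, $0\leq D\leq\epsilon$. The function $1-e^{-t}$ is concave and
  takes the value $1/T$ at $t=\epsilon$, so
  $$\frac{D}{T\epsilon}\leq1-e^{-D}\leq D.$$
  Hence $\beta\leq\int_0^\infty e^{-x/T}D(x)\,dx\leq\beta T\epsilon$. The
  substitution $x=T\xi$ shows that this integral equals $T(G(T)-G(T-1))$.
  Therefore
  $$\frac\beta T\leq G(T)-G(T-1)\leq\beta\log\frac T{T-1}.$$
  The two bounds differ by $O(T^{-2})$. So the sequence $G(n)-\beta\log n$ has
  increments $O(n^{-2})$, and it converges to a finite limit $A$. Since $G$ is
  nondecreasing and $\log(n+1)-\log n\to0$, the convergence also holds along real
  $T$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
  By \eqref{e-close} and lemma \ref{lem-G},
  $$\log f(x)-x=g(x)=G(x)+O(1)=\beta\log x+O(1).\qedhere$$
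\end{proof}

\subsection{the constant}

\begin{proof}[Proof of theorem \ref{thm-second}]
  For $T\geq1$ and $\xi>0$ let $\phi_T(\xi)=g(T\xi)-\beta\log T$. By theorem
  \ref{thm-main} and \eqref{e-lip}, there is a constant $B$ independent of $T$
  such that
  $$|\phi_T(\xi)|\leq B+|\log\xi|,\qquad
    |\phi_T(\xi)-\phi_T(\xi')|\leq|\log\xi-\log\xi'|.$$
  By the Arzel\`a--Ascoli theorem, any sequence tending to infinity has a
  subsequence $T_k$ along which $\phi_{T_k}$ converges locally uniformly on
  $(0,\infty)$ to a continuous function $\phi$. For every $\lambda>0$, dominated
  convergence and lemma \ref{lem-G} give
  $$\int_0^\infty e^{-\xi}\phi(\lambda\xi)\,d\xi
    =\lim_{k\to\infty}\bigl(G(\lambda T_k)-\beta\log T_k\bigr)
    =A+\beta\log\lambda.$$
  Let $\gamma=-\int_0^\infty e^{-\xi}\log\xi\,d\xi$ be Euler's constant. The
  function $\psi(\xi)=A+\beta\gamma+\beta\log\xi$ has the same integrals, so
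  $\int_0^\infty e^{-\xi/\lambda}(\phi-\psi)(\xi)\,d\xi=0$ for all $\lambda>0$.
  The Laplace transform is injective, hence $\phi=\psi$. The limit thus does not
  depend on the subsequence, and
  $$g(T)-\beta\log T=\phi_T(1)\to A+\beta\gamma\qquad\text{as }T\to\infty.$$
  This is the conjecture, with $C_\beta=e^{A+\beta\gamma}$.
\end{proof}

\end{document}
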